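\documentclass[a4paper,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Nf}{\mathbf N_{<\infty}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title{Finite Differences and Intertwining\\ for Consistent Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Floreani, Jansen, Redig and Wagner proved that generalized orthogonal
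polynomials intertwine a reversible consistent particle system with its
$n$-particle dynamics. We give a short, self-contained proof under the same
hypotheses, which uses neither factorial measures nor expansions over set
partitions. Finite differences at the empty configuration detect the degree and
the leading coefficient of a polynomial, and by consistency they commute with
the dynamics. Hence the leading coefficient evolves under the $n$-particle
semigroup, and reversibility completes the argument. The falling factorial
intertwining of the same authors follows from the same computation.
\end{abstract}

\tableofcontents

\section{Introduction}

Self-duality reduces the computation of $n$-th order moments in an interacting
particle system to a question about $n$ particles. It underlies the ergodic
theory of the symmetric exclusion process \cite{Liggett}. Its version with
orthogonal polynomials (see, e.g., \cite{FG}) is well suited to fluctuations
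around equilibrium \cite{ACR}.

For particles on a discrete set, Carinci, Giardin\`a and Redig \cite{CGR} traced
self-duality back to consistency: deleting a randomly chosen particle before or
after running the dynamics leads to the same law. Floreani, Jansen, Redig and
Wagner \cite{FJRW} took up this idea for finite configurations in an arbitrary
Borel space. They showed that the generalized falling factorial polynomials
intertwine a consistent process with its $n$-particle dynamics
\cite[Theorem~3.5]{FJRW}, and that so do the generalized orthogonal polynomials
of any reversible law with finite moments \cite[Theorem~3.15]{FJRW}.

The proof of the orthogonal relation in \cite{FJRW} has three stages. The first
is the falling factorial relation. The second is a change of basis, needed
because orthogonal polynomials are defined from monomials. Monomials are
expanded in falling factorials and falling factorials in monomials, both times
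by a sum over set partitions
\cite[Proposition~3.12 and Appendix~A.1]{FJRW}. In the third stage,
self-adjointness shows that the semigroup commutes with orthogonalization. This
is the only earlier proof we know of for a general reversible law. Two later
approaches are tied to particular laws. Floreani, Jansen and Wagner \cite{FJW}
treat the Pascal law with unitary operators built from a representation of
$\mathfrak{su}(1,1)$. Wagner \cite{Wagner} uses explicit formulas for the
polynomials of the Poisson and Pascal laws, and covers infinite configurations
as well.

In this paper we work with the monomials directly. Orthogonalization discards
all terms of lower degree, so there is no need to compute them. It is enough to
know that the semigroup does not raise the degree and to follow the leading
coefficient. Degree and leading coefficient are both read off from finite
differences, and finite differences at the empty configuration are linear
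combinations of powers of the particle removal operator. Consistency therefore
applies to them at once. In this way the first two stages are replaced by one
lemma, whose combinatorial content is the identity $(1-1)^k=0$ for $k\geq1$.

The tools are classical. The description of polynomials by vanishing differences
goes back to Fr\'echet \cite{Frechet}. The formula for the top difference of a
monomial is the polarization formula of Mazur and Orlicz \cite{MO}; on
configuration spaces it is a case of Euler's formula in
\cite[Section~4.1]{FKLO}. Up to normalization, our differences form the inverse
of Lenard's $K$-transform \cite{Lenard,KK}. The fact that the $K$-transform is
the exponential of the removal operator, and thus commutes with the dynamics, is
found in \cite[Lemma~4.2]{CGR} and \cite[Section~2.5]{FJW}, where it serves for
the falling factorial relation. Our closing Hilbert space argument is in
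substance the third stage of \cite{FJRW}, and it is familiar from symmetric
diffusions that preserve polynomials \cite{Bakry}. What we add is the use of the
inverse transform as a test for degree and leading coefficient, which removes
falling factorials and the change of basis from the proof of the orthogonal
relation. None of the results just cited is assumed below.

Section~\ref{sec:warmup} illustrates the idea in degree two.
Section~\ref{sec:main} fixes the general setting, proves the lemma on finite
differences and deduces the two self-intertwining relations, independently of
each other.

\section{Quadratic Observables of Independent Random Walkers}
\label{sec:warmup}

This section serves as motivation and is not used later. Consider independent
random walkers on a finite set $E$ with transition probabilities $p_t(x,y)$. For
a configuration $\eta=\sum_i\delta_{x_i}$ and a symmetric function $f$ on $E^2$,
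let $F(\eta)=\sum_{i,j}f(x_i,x_j)$. Treating the terms with $i=j$ separately, we
find
\[
  \mathbb E_\eta[F(\eta_t)]
  =\sum_{i,j}(p_t^{\otimes2}f)(x_i,x_j)+\sum_i g(x_i),
\]
where $g(x)=\sum_yp_t(x,y)f(y,y)-(p_t^{\otimes2}f)(x,x)$. Thus a linear
correction appears, while the quadratic coefficient follows the two-particle
dynamics.

The quadratic coefficient can be isolated without finding $g$. Indeed,
\[
  2f(x,y)=F(\delta_x+\delta_y)-\bigl(F(\delta_x)+F(\delta_y)\bigr)+F(0),
\]
and the right side is unchanged if we add to $F$ a constant or a linear function
of $\eta$. Its three terms come from deleting zero, one and two particles of
$\delta_x+\delta_y$ in all possible ways. These operations commute with every
consistent dynamics, whether or not the particles interact.

\section{Self-Intertwining Relations}
\label{sec:main}

\subsection{Setting and Notation}

The setting is that of \cite[Section~3]{FJRW}. Let $(E,\mathcal E)$ be a Borel
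space and $\Nf$ the space of finite counting measures on $E$, with the
$\sigma$-algebra generated by the maps $\eta\mapsto\eta(B)$, $B\in\mathcal E$.
It is the disjoint union of the sectors
\[
  \mathbf N_m=\{\delta_{x_1}+\cdots+\delta_{x_m}:\ x_1,\ldots,x_m\in E\},
  \qquad m\in\N_0,
\]
where $\mathbf N_0=\{0\}$ (see \cite[Chapter~6]{LP}). We write
$[m]=\{1,\ldots,m\}$ and $[0]=\varnothing$.

Let $\cF_m$ be the space of bounded, measurable, symmetric functions
$E^m\to\R$, with $\cF_0=\R$. We identify $\cF_m$ with the space of bounded
measurable functions on $\mathbf N_m$ by setting
$f(\delta_{x_1}+\cdots+\delta_{x_m})=f(x_1,\ldots,x_m)$.\footnote{This preserves
measurability in both directions. The map $x\mapsto\sum_j\delta_{x_j}$ is
measurable. Conversely, we may take $E$ to be a Borel subset of $[0,1]$. The
$k$-th smallest point of $\eta$ is then measurable in $\eta$, since it is at most
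$a$ exactly when $\eta(E\cap[0,a])\geq k$.}
Let $\cG$ be the space of functions $F:\Nf\to\R$ with
$F|_{\mathbf N_m}\in\cF_m$ for every $m$. The removal (or lowering) operator
$\cA:\cG\to\cG$ is
\[
  \cA F(\eta)=\int F(\eta-\delta_x)\,\eta(\dd x).
\]
Throughout, $(P_t)_{t\geq0}$ is the transition semigroup of a Markov process on
$\Nf$.

\begin{assumption}\label{ass:consistent}
The process is
\begin{enumerate}[\normalfont(i)]
  \item consistent: $P_t\cA F=\cA P_tF$ for all $t\geq0$ and all bounded
  measurable $F$;
  \item conservative: $P_t(\eta,\mathbf N_m)=1$ for all $t\geq0$, $m\in\N_0$ and
  $\eta\in\mathbf N_m$.
\end{enumerate}
\end{assumption}

By (ii), $P_t$ acts on each sector separately. So it maps $\cG$ to $\cG$, and it
defines the $n$-particle semigroup $p_t^{[n]}:\cF_n\to\cF_n$ through
\begin{equation}\label{eq:sector}
  p_t^{[n]}\bigl(F|_{\mathbf N_n}\bigr)=(P_tF)|_{\mathbf N_n},\qquad F\in\cG.
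\end{equation}
The identity in (i) holds for all $F\in\cG$, because on $\mathbf N_m$ both of
its sides depend only on $F|_{\mathbf N_{m-1}}$ (and vanish if $m=0$).

The monomial with coefficient $f\in\cF_n$ is the function $M_nf\in\cG$ given at
$\eta=\delta_{x_1}+\cdots+\delta_{x_m}$ by
\begin{equation}\label{eq:monomial}
  M_nf(\eta):=\int f\,\dd\eta^{\otimes n}
  =\sum_{i:[n]\to[m]}f(x_{i(1)},\ldots,x_{i(n)}).
\end{equation}
In particular $M_0f$ is the constant $f$. The generalized polynomials of degree
at most $n$ form the space
\[
  \cP_n:=\{M_0f_0+\cdots+M_nf_n:\ f_k\in\cF_k\},\qquad \cP_{-1}:=\{0\}.
\]
Non-symmetric coefficients would give the same space, since symmetrizing $f$
does not alter the integral in \eqref{eq:monomial}.

\subsection{Finite Differences and Leading Coefficients}

\begin{definition}[Differences at the empty configuration]
For $F\in\cG$ and $m\in\N_0$, define $\Delta_mF\in\cF_m$ by
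\begin{equation}\label{eq:difference}
  \Delta_mF(x_1,\ldots,x_m):=\frac1{m!}\sum_{S\subset[m]}(-1)^{m-|S|}\,
  F\Bigl(\sum_{j\in S}\delta_{x_j}\Bigr).
\end{equation}
\end{definition}

The following lemma does not involve the dynamics.

\begin{lemma}\label{lem:degree}
Let $n\in\N_0$.
\begin{enumerate}[\normalfont(i)]
  \item If $f\in\cF_n$, then $\Delta_nM_nf=f$, and $\Delta_mM_nf=0$ for all
  $m>n$.
  \item If $F\in\cG$ and $\Delta_mF=0$ for all $m\geq n$, then $F\in\cP_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Insert \eqref{eq:monomial} into \eqref{eq:difference}. A map $i:[n]\to[m]$
with range $R$ occurs once for each $S$ with $R\subset S\subset[m]$. The signs of
these sets add up to $(1-1)^{m-|R|}$, which is $1$ if $R=[m]$ and $0$ otherwise.
Hence, for every $m\in\N_0$,
\begin{equation}\label{eq:onto}
  \Delta_mM_nf(x_1,\ldots,x_m)
  =\frac1{m!}\sum_{i:[n]\to[m]\text{ onto}}f(x_{i(1)},\ldots,x_{i(n)}).
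\end{equation}
For $m>n$ the sum is empty. For $m=n$ it has $n!$ terms, each equal to
$f(x_1,\ldots,x_n)$.

(ii) We use induction on $n$. For $n=0$ the claim is that $F=0$. If not, choose
$\delta_{x_1}+\cdots+\delta_{x_m}$ with $m$ minimal among the configurations
where $F\neq0$. Only $S=[m]$ contributes to \eqref{eq:difference}, so
$\Delta_mF\neq0$, a contradiction. Now assume the claim for $n$, and let
$\Delta_mF=0$ for all $m\geq n+1$. By (i), the differences of
$F-M_n(\Delta_nF)$ vanish for all $m\geq n$. This function therefore lies in
$\cP_{n-1}$, and $F\in\cP_n$.
\end{proof}

\begin{proposition}[Evolution of the leading coefficient]\label{prop:leading}
Under Assumption~\ref{ass:consistent}, for all $t\geq0$, $n\in\N_0$ and
$f\in\cF_n$,
\begin{equation}\label{eq:leading}
  P_tM_nf-M_n(p_t^{[n]}f)\in\cP_{n-1}.
\end{equation}
In particular, $P_t\cP_k\subset\cP_k$ for every $k$.
\end{proposition}

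\begin{proof}
A set of $k$ particles can be removed one at a time in $k!$ orders, so
\eqref{eq:difference} reads
\[
  \Delta_mF=\frac1{m!}\sum_{k=0}^m\frac{(-1)^k}{k!}\,(\cA^kF)|_{\mathbf N_m}.
\]
Since $P_t$ commutes with $\cA$, it follows from \eqref{eq:sector} that
\begin{equation}\label{eq:commute}
  \Delta_mP_tF=p_t^{[m]}\Delta_mF,\qquad F\in\cG,\ m\in\N_0.
\end{equation}
By \eqref{eq:commute} and Lemma~\ref{lem:degree}(i), the functions $P_tM_nf$ and
$M_n(p_t^{[n]}f)$ have the same $m$-th difference for every $m\geq n$, namely
$p_t^{[n]}f$ for $m=n$ and $0$ for $m>n$. Lemma~\ref{lem:degree}(ii) gives
\eqref{eq:leading}.
\end{proof}

\subsection{Generalized Falling Factorial Polynomials}

The generalized falling factorial polynomial $J_nf\in\cG$ is the integral of
$f\in\cF_n$ against the $n$-th factorial measure of $\eta$. In other words,
$J_nf(\eta)$ is the sum in \eqref{eq:monomial} restricted to injective maps $i$.
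The next result is \cite[Theorem~3.5]{FJRW}. It is not needed for the orthogonal
relation.

\begin{theorem}[Falling factorial self-intertwining]\label{thm:factorial}
Under Assumption~\ref{ass:consistent}, for all $t\geq0$, $n\in\N_0$ and
$f\in\cF_n$,
\[
  P_tJ_nf(\eta)=J_n(p_t^{[n]}f)(\eta),\qquad\eta\in\Nf.
\]
\end{theorem}

\begin{proof}
The cancellation leading to \eqref{eq:onto} takes place for each map $i$
separately. For $J_nf$ it leaves only the bijections $[n]\to[m]$, so
$\Delta_nJ_nf=f$ and $\Delta_mJ_nf=0$ for $m\neq n$. By \eqref{eq:commute}, all
differences of $P_tJ_nf-J_n(p_t^{[n]}f)$ vanish. This function is zero by the
case $n=0$ of Lemma~\ref{lem:degree}(ii).
\end{proof}

\subsection{Generalized Orthogonal Polynomials}

Let $\rho$ be a probability measure on $\Nf$, and let
$\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\rho)$.

\begin{assumption}\label{ass:moments}
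The number of particles $\eta(E)$ has finite moments of all orders under $\rho$.
\end{assumption}

Since $|M_nf(\eta)|\leq\|f\|_\infty\,\eta(E)^n$, every polynomial is then
square-integrable. We write $\overline{\cP_n}$ for the closure of $\cP_n$ in
$L^2(\rho)$.

\begin{definition}[Generalized orthogonal polynomials]
For $n\in\N_0$ and $f\in\cF_n$, let $I_nf$ be the orthogonal projection of
$M_nf$ onto $\overline{\cP_{n-1}}^{\,\perp}$. Equivalently, $I_nf$ is the unique
element of $L^2(\rho)$ with
\begin{equation}\label{eq:characterization}
  I_nf\in M_nf+\overline{\cP_{n-1}}
  \qquad\text{and}\qquad I_nf\perp\cP_{n-1}.
\end{equation}
\end{definition}

The measure $\rho$ is reversible if $\rho(\dd\eta)P_t(\eta,\dd\xi)$ is symmetric
in $(\eta,\xi)$ for every $t\geq0$. In that case $P_t$ is a contraction of
$L^2(\rho)$, by Jensen's inequality, and it is self-adjoint. We can now prove the
main result, which is \cite[Theorem~3.15]{FJRW}.

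\begin{theorem}[Orthogonal self-intertwining]\label{thm:orthogonal}
Suppose that Assumption~\ref{ass:consistent} holds and that $\rho$ is reversible
and satisfies Assumption~\ref{ass:moments}. Then, for all $t\geq0$, $n\in\N_0$
and $f\in\cF_n$,
\[
  P_tI_nf=I_n(p_t^{[n]}f)\qquad\rho\text{-almost everywhere}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:leading}, $P_t$ preserves $\cP_{n-1}$, and by
continuity it preserves $\overline{\cP_{n-1}}$. Together with \eqref{eq:leading}
this yields
\[
  P_tI_nf\in P_tM_nf+\overline{\cP_{n-1}}=M_n(p_t^{[n]}f)+\overline{\cP_{n-1}}.
\]
Moreover, $\langle P_tI_nf,Q\rangle=\langle I_nf,P_tQ\rangle=0$ for every
$Q\in\cP_{n-1}$. By \eqref{eq:characterization}, these two properties
characterize $I_n(p_t^{[n]}f)$.
\end{proof}

\begin{remark}[Consistency and leading coefficients]
Nothing is lost in passing to Proposition~\ref{prop:leading}: a conservative
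process that satisfies \eqref{eq:leading} for all $t$, $n$ and $f$ is
consistent. To see this, let $N(\eta)=\eta(E)$ and view $\cA$ as a map
$\cF_n\to\cF_{n+1}$. Then $M_{n+1}(\cA f)=(n+1)N\,M_nf$. Multiplication by $N$
commutes with $P_t$ and maps $\cP_{n-1}$ into $\cP_n$. Hence, modulo $\cP_n$,
\begin{align*}
  M_{n+1}(p_t^{[n+1]}\cA f)&\equiv P_tM_{n+1}(\cA f)=(n+1)N\,P_tM_nf\\
  &\equiv(n+1)N\,M_n(p_t^{[n]}f)=M_{n+1}(\cA p_t^{[n]}f).
\end{align*}
Applying $\Delta_{n+1}$ and Lemma~\ref{lem:degree}(i), we obtain
$p_t^{[n+1]}\cA f=\cA p_t^{[n]}f$, which is consistency on the sector
$\mathbf N_{n+1}$.
\end{remark}

\end{document}
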